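\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

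\allowdisplaybreaks[4]

\begin{document}

\begin{center}
{\LARGE\bf Rapid decay for discrete quantum groups of higher rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove a quantum analogue of Valette's conjecture. If a compact quantum group of Kac type is monoidally equivalent to the $q$-deformation of a compact semisimple Lie group $G$ of any rank, then its dual has the rapid decay property, and the optimal exponent is $\frac12\dim G$. This applies to the quantum automorphism group of the Higman--Sims graph, whose dual has property (T).
\end{abstract}

\section{Introduction}

A discrete group has property $(RD)$ when, on functions supported in a ball, the norm of the reduced C*-algebra exceeds the $\ell^2$-norm by at most a polynomial in the radius. Haagerup \cite{Ha78} discovered this for free groups, Jolissaint \cite{Jo90} developed the general theory, and V.~Lafforgue \cite{La02} used it to prove the Baum--Connes conjecture for some groups with property (T). The difficult case is that of higher rank. Valette \cite{Va02} conjectured $(RD)$ for all cocompact lattices in semisimple groups. This was proved in type $A_2$ in \cite{RRS98,La00,Ch03}, and Ma, Tiwari and Yu \cite{MTY26} recently obtained a subexponential bound in every rank.

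Vergnioux \cite{Ve07} extended property $(RD)$ to discrete quantum groups. He showed that it forces unimodularity and proved it for the unimodular free quantum groups. Brannan \cite{Br13} treated the duals of trace-preserving quantum automorphism groups. These examples behave like groups of rank one. Fima and Wang \cite{FW21} characterized $(RD)$ for duals of bicrossed products, where it is inherited from a classical discrete group and a classical compact group.

In this paper we consider the quantum counterparts of cocompact lattices. Let $G$ be a compact connected semisimple Lie group and $G_q$ its $q$-deformation, with $0<q<1$. The dual of $G_q$ is not unimodular, but a compact quantum group $\GG$ which is monoidally equivalent to $G_q$ may be of Kac type. In that case $\widehat\GG$ is unimodular and has exponential growth. Its ``spheres'' are indexed by the dominant weights $\lambda$ of $G$, as for a group acting simply transitively on the special vertices of an affine building. When $G$ is simple of rank at least two, it has property (T) by the work of Arano \cite{Ar17}. We write $\dim V_\lambda$ for the dimension of the irreducible representation of the \emph{classical} group $G$ with highest weight $\lambda$. It is a polynomial in $\lambda$. Our main result holds in every rank.

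\begin{theoremA}
Let $\GG$ be a compact quantum group monoidally equivalent to $G_q$. Then the three conditions below are equivalent.
\begin{enumerate}
\item $\widehat\GG$ has property $(RD)$.
\item $\GG$ is of Kac type.
\item There is a constant $C$ such that, for every dominant weight $\lambda$ and every $x$ in the span of the coefficients of the corresponding irreducible representation of $\GG$,
$$\Vert x\Vert\leq C\,\dim V_\lambda\,\big(\log(3+|\lambda|)\big)^C\,\Vert x\Vert_2 .$$
\end{enumerate}
\end{theoremA}

The character $\chi_\lambda$ satisfies $\Vert\chi_\lambda\Vert=\dim V_\lambda\Vert\chi_\lambda\Vert_2$, so the inequality is optimal up to the logarithmic factor. We do not know whether this factor can be removed in higher rank. On the ball of radius $n$ the best constant is $n^{\frac12\dim G+o(1)}$, as for $G$ itself, although the dimensions of the irreducible representations of $\GG$ grow exponentially. We have not found the implication $(2)\Rightarrow(1)$ in the literature for any $G$ with a simple factor of rank at least two. Here are two applications.

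\begin{theoremB}
The duals of the following compact quantum groups have property $(RD)$.
\begin{enumerate}
\item The quantum automorphism group of the Higman--Sims graph. Here the best constant on the ball of radius $n$ is $n^{5+o(1)}$.
\item Any compact quantum group of Kac type with the fusion rules of $SU(d)$, for any $d\geq2$.
\end{enumerate}
\end{theoremB}

To prove Theorem A, we write the operator of multiplication by $x$ as a sum over paths in the Weyl chamber. Translating these paths until they come close to every wall changes little (Proposition \ref{PropTranslate}). A closed path which visits the walls in the order of a reduced word for the longest element of the Weyl group only sees representations close to a Cartan product (Theorem \ref{ThmWalls}), and there a Hilbert--Schmidt estimate applies. This bounds a fixed power $\Vert x\Vert^{2N}$ by a polynomial times $\Vert x\Vert^{2N-1}\Vert x\Vert_2$. For the optimal exponent we show that, at any fixed $q$, the decomposition of a tensor power is governed by the Pitman transform, in operator norm and up to a logarithmic error (Theorem \ref{ThmPitman}).

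Several of these ideas have precedents. Gaining one factor $\Vert x\Vert_2$ in a power of a localized operator is also the mechanism of \cite{MTY26}, where it comes from CAT(0) geometry. Estimates for Cartan projections like Proposition \ref{PropTranslate} go back to \cite{VV07} in rank one and are studied in higher rank in \cite{BGN25}. At $q=0$, Theorem \ref{ThmPitman} corresponds to the path model for crystals \cite{Ka91,Li95,BBO05}; its link with $SU_q(2)$ was observed by Biane \cite{Bi06}. Our argument relies on the representation theory of $G_q$ and makes no claim about classical lattices.

Section 2 fixes the notations. Section 3 contains the results on tensor powers, which only involve $G_q$. Theorems A and B are proved in Section 4.

\section{Preliminaries}

\subsection{Notations}

We denote by $\alpha_1,\dots,\alpha_r$ the simple roots of $G$, by $s_i$ the simple reflections, by $\omega_i$ the fundamental weights and by $\rho$ their sum. Let $N$ be the number of positive roots, so that $\dim G=r+2N$. We fix an inner product $(\cdot,\cdot)$ invariant under the Weyl group, with norm $|\cdot|$. Its normalization on each simple factor is arbitrary, so different factors may have different deformation parameters. We put $\la\lambda,i\ra=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$.

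Let $\Lambda$ be the lattice of weights of $G$ and $\Lambda_+$ the set of dominant ones. We fix an integer $f\geq1$ with $f\omega_i\in\Lambda$ for all $i$. We write $\beta\geq0$ if $\beta$ is a sum of simple roots. Let $w_0=s_{i_N}\cdots s_{i_1}$ be a reduced word for the longest element of the Weyl group, and put $\bar\lambda=-w_0\lambda$.

The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $G$, $q$, the inner product and the module $S$ fixed below. For instance, $|\beta|\leq C(\beta,\rho)$ for $\beta\geq0$.

An \emph{observable} $X$ on a finite dimensional Hilbert space is a finite family of mutually orthogonal projections $\one[X=x]$ with sum $1$. Functions of commuting observables, and projections such as $\one[X\leq s]$, are defined by functional calculus.

\subsection{The $q$-deformation}

We follow the conventions of \cite[Sections 2.4 and 2.6]{NT13}. The Hopf $*$-algebra $U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, with $\Delta(E_i)=E_i\ot1+K_i\ot E_i$ and $E_i^*=F_iK_i$. Here $K_i=K_{\alpha_i}$, and $K_\beta$ acts by $q^{(\beta,\gamma)}$ on vectors of weight $\gamma$. We denote by $\cU_i$ the copy of quantum $\mathfrak{sl}_2$ generated by $E_i,F_i,K_i^{\pm1}$.

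A \emph{module} is a finite dimensional unitary $U_q(\mathfrak g)$-module with weights in $\Lambda$, that is, a representation of $G_q$. For $\lambda\in\Lambda_+$, let $V_\lambda$ be the irreducible module with unit highest weight vector $e_\lambda$. The space $\Mor(V_\lambda,U)$ of module maps $V_\lambda\to U$ is a Hilbert space, and $\Vert W\Vert=\Vert W\xi\Vert$ for every unit vector $\xi\in V_\lambda$. We use the following standard facts.

\begin{enumerate}
\item[(Q1)] Weight multiplicities and fusion rules are those of $G$. By \cite{PRV67}, $\dim\Mor(V_\lambda,V_\mu\ot U)$ is the dimension of the space of vectors of weight $\lambda-\mu$, in the classical version of $U$, which are killed by $E_i^{\la\mu,i\ra+1}$ for all $i$. In particular, $V_\lambda\subset V_\mu\ot V_\nu$ implies $\lambda\leq\mu+\nu$ and $|\lambda-\mu|\leq|\nu|$.
\item[(Q2)] By Weyl's formula, the quantum dimension $d_\lambda=\Tr(K_{-2\rho}|_{V_\lambda})$ satisfies $c\,q^{-2(\lambda,\rho)}\leq d_\lambda\leq Cq^{-2(\lambda,\rho)}$.
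\item[(Q3)] If $T\in\Mor(V_\lambda,V_\mu\ot V_\nu)$ is an isometry, then $(\id\ot\Tr)(TT^*(1\ot K_{-2\rho}))=(d_\lambda/d_\mu)1$.
\item[(Q4)] The universal R-matrix satisfies $\cR^*=\cR_{21}$, and $\sigma={\rm flip}\circ\cR$ is a braiding. If $v$ has weight $\gamma$, then $\cR_{21}(e_\mu\ot v)=q^{(\mu,\gamma)}e_\mu\ot v$. On the copies of $V_\lambda$ in $V_\mu\ot V_\nu$, the operator $\cR_{21}\cR=\sigma^*\sigma$ is the scalar $q^{\theta(\lambda)-\theta(\mu)-\theta(\nu)}$, where $\theta(\lambda)=(\lambda,\lambda+2\rho)$.
\end{enumerate}

Every module $U$ carries two commuting observables: the \emph{weight} $\wt$, and the \emph{type} $\ty$, which equals $\lambda$ on the copies of $V_\lambda$. The \emph{depth} is $\delta_U=(\ty-\wt,\rho)\geq0$. It vanishes exactly on the span of the highest weight vectors, and $|\ty-\wt|\leq C\delta_U$.

\subsection{Paths}

The monoid $\Lambda_+$ is finitely generated. Hence there is a finite set $\Lambda_0=\bar\Lambda_0\subset\Lambda_+$, containing $0$, such that every $\lambda\in\Lambda_+$ with $|\lambda|\leq m$ is a sum of $m$ elements of $\Lambda_0$. Put $S=\bigoplus_{\gamma\in\Lambda_0}V_\gamma$, so that $V_\lambda\subset S^{\ot m}$ for $|\lambda|\leq m$. On $S^{\ot m}$ we denote by $\wt_t$ and $\ty_t$ the weight and the type of the product of the first $t$ factors. The $\wt_t$ commute with each other, and so do the $\ty_t$.

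A \emph{path} of length $m$ is a sequence $\pi=(\pi_0,\dots,\pi_m)$ in $\Lambda$ whose increments are weights of $S$. It is \emph{dominant} if all the $\pi_t$ are. Distances between sequences, and diameters, refer to $\Vert\pi\Vert_\infty=\max_t|\pi_t|$. For a dominant path $\pi$ from $\mu$ to $\lambda$, composition of morphisms gives an isometric inclusion
$$\Mor(\pi):=\bigotimes_{t=1}^m\Mor(V_{\pi_t},V_{\pi_{t-1}}\ot S)\subset\Mor(V_\lambda,V_\mu\ot S^{\ot m}),$$
and the right hand side is the orthogonal sum of these subspaces. We may thus view the $\pi_t$ as commuting observables on it. The $\ty_t$ also act on this space, a morphism $Z$ of $S^{\ot m}$ acting by $W\mapsto(1\ot Z)W$. When $\mu=0$ we have $\ty_t=\pi_t$.

A \emph{bundle} $\cP$ is a non-empty set of dominant paths with the same length and the same endpoints. We put $\Mor(\cP)=\bigoplus_{\pi\in\cP}\Mor(\pi)$. We denote by $\bar\cP$ the bundle of reversed paths and by $\cP\cP'$ the bundle of concatenations.

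\section{Representation theory of tensor powers}

\subsection{Depth}

The two lemmas of this subsection hold for any semisimple $\mathfrak g$ and any fixed module $S$. We will also apply them to $\cU_i$. The first says that the depth of the first factor is essentially at most the total depth.

\begin{lemma}\label{LemDepth}
Let $U,U'$ be modules whose types have norm at most $n$, where $n\geq1$. For all $h,s\geq0$,
$$\big\Vert(\one[\delta_U\geq h+s]\ot1)\,\one[\delta_{U\ot U'}\leq h]\big\Vert\leq Cn^{2N}q^s.$$
\end{lemma}

\begin{proof}
We may assume that $U=V_\mu$ and $U'=V_\nu$. Let $T\in\Mor(V_\lambda,V_\mu\ot V_\nu)$ be an isometry, and let $\xi\in V_\mu$ and $\xi'\in V_\nu$ be unit vectors of weights $\gamma$ and $\gamma'$. By (Q3), $q^{-2(\gamma',\rho)}\Vert T^*(\xi\ot\xi')\Vert^2\leq d_\lambda/d_\mu$. By (Q2),
$$\Vert T^*(\xi\ot\xi')\Vert\leq Cq^{(\mu-\gamma,\rho)-(\lambda-\gamma-\gamma',\rho)}.$$
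The exponent is the depth of $\xi$ minus the depth of $T^*(\xi\ot\xi')$. So, in suitable orthonormal bases, the operator of the statement is a matrix of size at most $Cn^{2N}$ with entries bounded by $Cq^s$.
\end{proof}

\begin{lemma}\label{LemHigh}
Let $\mu\in\Lambda_+$ and $s\geq0$. Let $v\in S^{\ot m}$ be a vector of weight $\gamma$ in the range of $\one[\la\mu+\wt_t,i\ra\geq s\text{ for all }t,i]$. Let $Z$ be the projection of $S^{\ot m}$ onto the types $\nu$ such that $V_{\mu+\gamma}\not\subset V_\mu\ot V_\nu$. Then $\Vert Zv\Vert\leq Cme^{-cs}\Vert v\Vert$.
\end{lemma}

\begin{proof}
Let $\kappa\in\Lambda_+$ satisfy $\la\kappa,i\ra\geq s$ for all $i$, and let $w\in V_\nu\subset S$ have weight $\gamma'$. For $\beta\geq0$, let $y_\beta$ be the component of $e_\kappa\ot w$ of type $\kappa+\gamma'+\beta$. It vanishes unless $|\beta|\leq C$. Computing $\Vert\cR_{21}^{-1}(e_\kappa\ot w)\Vert^2$ in two ways with (Q4) gives
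$$q^{-2(\kappa,\gamma')}\Vert w\Vert^2=\sum_\beta q^{\theta(\kappa)+\theta(\nu)-\theta(\kappa+\gamma'+\beta)}\Vert y_\beta\Vert^2\geq c\sum_\beta q^{-2(\kappa,\gamma'+\beta)}\Vert y_\beta\Vert^2.$$
We have $(\kappa,\beta)\geq cs$ for $\beta\neq0$. Hence, for every $w\in S$, the vector $e_\kappa\ot w$ is within $Ce^{-cs}\Vert w\Vert$ of a vector of depth zero.

Put $y=e_\mu\ot v$ and $Q_t=\one[\delta_{V_\mu\ot S^{\ot t}}=0]\ot1$. Then $Q_0y=y$. As $Q_t$ commutes with the weight of $V_\mu\ot S^{\ot t}$, the vector $Q_ty$ only involves highest weight vectors whose weights $\kappa$ are as above. So $\Vert(1-Q_{t+1})Q_ty\Vert\leq Ce^{-cs}\Vert v\Vert$ and, by induction, $\Vert(1-Q_m)y\Vert\leq Cme^{-cs}\Vert v\Vert$. Finally, $1\ot Z$ commutes with $Q_m$ and $Q_m(1\ot Z)y=0$. Hence $\Vert Zv\Vert\leq\Vert(1-Q_m)y\Vert$.
\end{proof}

\subsection{Paths far from a wall}

Fix $i$ and put $\kappa=f\omega_i$. For $\lambda\in\Lambda_+$, let $\iota_\lambda\in\Mor(V_{\kappa+\lambda},V_\kappa\ot V_\lambda)$ be the isometry sending $e_{\kappa+\lambda}$ to $e_\kappa\ot e_\lambda$. For any module $U$, define a contraction
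$$L_i:\Mor(V_\lambda,V_\mu\ot U)\to\Mor(V_{\kappa+\lambda},V_{\kappa+\mu}\ot U),\qquad L_iW=(\iota_\mu^*\ot1)(1\ot W)\iota_\lambda.$$

\begin{proposition}\label{PropTranslate}
There is $s_0\geq1$ with the following property. Let $s\geq s_0$ and let $\cP$ be a bundle of length $m$ from $\mu$ to $\lambda$ such that $\la\pi_t,i\ra\geq s$ for all $\pi\in\cP$ and all $t$. Then there is a unitary $\Theta:\Mor(\cP)\to\Mor(\cP+\kappa)$ such that, for $W\in\Mor(\cP)$,
$$\Vert(1\ot W)\iota_\lambda-(\iota_\mu\ot1)\Theta W\Vert\leq Cme^{-cs}\Vert W\Vert .$$
In particular, $\Vert L_iW-\Theta W\Vert\leq Cme^{-cs}\Vert W\Vert$.
\end{proposition}

\begin{proof}
Suppose first that $m=1$. Let $W$ be an isometry and put $Y=(1\ot W)\iota_\lambda$. Since $\sigma$ is a braiding,
$$(1\ot\sigma_{V_\kappa,S})(\sigma_{V_\kappa,V_\mu}\ot1)Y=(W\ot1)\sigma_{V_\kappa,V_\lambda}\iota_\lambda ,$$
and the right hand side has norm $q^{(\kappa,\lambda)}$ by (Q4). The operator $\sigma_{V_\kappa,S}$ is invertible and does not depend on $\mu$ or $\lambda$, and $|\lambda-\mu|\leq C$. Therefore $\Vert(\sigma_{V_\kappa,V_\mu}\ot1)Y\Vert\leq Cq^{(\kappa,\mu)}$.

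Let $Y_\beta$ be the component of $Y$ on which $V_\kappa\ot V_\mu$ has type $\kappa+\mu-\beta$. By (Q1) we may assume that $\kappa-\beta$ is a weight of $V_\kappa$. So $|\beta|\leq C$, and $\beta\geq\alpha_i$ unless $\beta=0$. On this component $\sigma_{V_\kappa,V_\mu}$ multiplies norms by at least $c\,q^{(\kappa,\mu)-(\mu,\beta)}$, by (Q4). Hence $\Vert Y_\beta\Vert\leq Cq^{(\mu,\beta)}\leq Ce^{-cs}$ for $\beta\neq0$. Since $Y_0=(\iota_\mu\ot1)L_iW$, we get
$$\Vert(1\ot W)\iota_\lambda-(\iota_\mu\ot1)L_iW\Vert\leq Ce^{-cs}.$$
The singular values of $L_i$ thus lie in $[1-Ce^{-cs},1]$. For $s_0$ large, its source and its target have the same dimension by (Q1), because $E_i^{s+1}$ vanishes on $S$. We take for $\Theta$ the unitary in the polar decomposition of $L_i$. Let $\varepsilon=Ce^{-cs}$ be the resulting error.

In general, define $\Theta$ on each $\Mor(\pi)$ as the tensor product of these unitaries. Write $W\in\Mor(\cP)$ as $\sum_j(W_j\ot1)W'_j$, where the $W_j$ run through orthonormal bases for the first steps of the paths of $\cP$. There are at most $\dim S$ indices $j$, and $\sum_j\Vert W_j'\Vert^2=\Vert W\Vert^2$. Let $\varepsilon_{m-1}$ be the error in length $m-1$. In the sum
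$$(1\ot W)\iota_\lambda=\sum_j(1\ot W_j\ot1)(1\ot W_j')\iota_\lambda$$
we first replace $(1\ot W'_j)\iota_\lambda$ by $(\iota\ot1)\Theta W_j'$. This costs at most $\varepsilon_{m-1}\Vert W\Vert$, because the $W_j$ have orthogonal ranges. We then replace $(1\ot W_j)\iota$ by $(\iota_\mu\ot1)\Theta W_j$, which costs at most $\varepsilon\sum_j\Vert W'_j\Vert$. The result is $(\iota_\mu\ot1)\Theta W$. So $\varepsilon_m\leq\varepsilon_{m-1}+\varepsilon\sqrt{\dim S}$.
\end{proof}

\subsection{Paths which visit the walls}

If $V_\mu\subset V_\mu\ot V_\nu$, then $V_\nu\subset V_{\bar\mu}\ot V_\mu$ and so $\nu\leq\mu+\bar\mu$. We show that this bound is nearly attained along a closed path which visits the walls in the right order.

\begin{theorem}\label{ThmWalls}
Let $s\geq1$ and let $\cQ$ be a bundle of length $m\geq1$ from $\mu$ to $\mu$. Assume that for each $\pi\in\cQ$ there are times $t_1\geq\dots\geq t_N$ with $\la\pi_{t_j},i_j\ra\leq s$ for all $j$. Then, for $W\in\Mor(\cQ)$,
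$$\big\Vert\one[\,|\ty_m-\mu-\bar\mu|>Cs\,]\,W\big\Vert\leq C(m+|\mu|)^Cq^s\Vert W\Vert.$$
\end{theorem}

\begin{proof}
After splitting $\cQ$ into at most $(m+1)^N$ bundles, we may assume that the times $t_j$ do not depend on $\pi$. Let $\Vert W\Vert=1$, and call a quantity \emph{small} if it is at most $C(m+|\mu|)^Cq^s$. Put $t_0=m$, $U_t=V_\mu\ot S^{\ot t}$ and $\delta_t=\delta_{U_t}$. Let $\xi_j\in V_\mu$ be a unit vector of extremal weight $s_{i_j}\cdots s_{i_1}\mu$, and put $y_j=W\xi_j$.

We claim that there are constants $C_j$ such that $\Vert\one[\delta_{t_j}>C_js]y_j\Vert$ is small for $0\leq j\leq N$. This holds for $j=0$, since $y_0$ is a highest weight vector. Assume it for $j-1$, and put $i=i_j$ and $t=t_j$. Let $D\subset U_t$ be the range of
$$\one[\la\ty,i\ra\leq s\text{ and }\delta_t\leq(C_{j-1}+1)s].$$
The first condition holds on the whole range of $W$. So, by Lemma \ref{LemDepth}, the distance from $y_{j-1}$ to $D\ot S^{\ot(m-t)}$ is small.

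Let $D'$ be the $\cU_i$-submodule generated by $D$. Consider a vector of $D$ of type $\kappa$ and weight $\gamma$, so that $|\kappa-\gamma|\leq Cs$. The irreducible $\cU_i$-modules in which it has components have highest weights $\gamma+k\alpha_i\leq\kappa$ with $k\geq0$. Hence $k\leq Cs$ and
$$\la\gamma+k\alpha_i,i\ra\leq\la\kappa,i\ra+Cs\leq Cs .$$
All the weights of these $\cU_i$-modules are therefore within $Cs$ of $\kappa$. It follows that $\delta_t\leq C_js$ on $D'$, for a suitable constant $C_j$.

The projection $Q$ onto $D'\ot S^{\ot(m-t)}$ commutes with $\cU_i$. The vectors $\xi_{j-1}$ and $\xi_j$ lie in the same irreducible $\cU_i$-submodule of $V_\mu$, on which $(1-Q)W$ is a multiple of an isometry by Schur's lemma. So $\Vert(1-Q)y_j\Vert=\Vert(1-Q)y_{j-1}\Vert$ is small, which proves the claim.

By the claim for $j=N$ and Lemma \ref{LemDepth}, the vector $y_N$ is at a small distance from $y=\one[\delta_0\leq Cs]y_N$. Its total weight is $w_0\mu=-\bar\mu$. So the weights $\gamma$ of $S^{\ot m}$ which occur in $y$ satisfy $|\gamma+\mu+\bar\mu|\leq Cs$. If such a $\gamma$ is a weight of $V_\nu$, then $w_0\gamma\leq\nu$, and hence $(\mu+\bar\mu-\nu,\rho)\leq Cs$. Thus $Z=\one[(\mu+\bar\mu-\ty_m,\rho)>Cs]$ kills $y$, and $\Vert(1\ot Z)W\Vert=\Vert(1\ot Z)y_N\Vert$ is small. Only types $\nu\leq\mu+\bar\mu$ occur in $W$, so the theorem follows.
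\end{proof}

\subsection{The Pitman transform}

This subsection is only needed for the optimal exponent. For a sequence $\pi$ in $\Lambda$ with $\pi_0=0$, put
$$(P_i\pi)_t=\pi_t-\min_{\tau\leq t}\la\pi_\tau,i\ra\,\alpha_i\qquad\text{and}\qquad P=P_{i_N}\cdots P_{i_1}.$$
These maps are $C$-Lipschitz for $\Vert\cdot\Vert_\infty$, and they multiply the size of the increments by at most $C$.

\begin{lemma}\label{LemPitman}
For paths starting at $0$, we have the following.
\begin{enumerate}
\item $\la(P\pi)_t,i\ra\geq-C$ for all $\pi$, $t$ and $i$.
\item Given $\lambda\in\Lambda_+$, the reduced word can be chosen so that, for every $s\geq1$ and every sequence $\nu=(\nu_0,\dots,\nu_m)$ ending at $\lambda$, the set $\{\pi:\Vert P\pi-\nu\Vert_\infty\leq s\}$ has a partition into at most $Cs^N\dim V_\lambda$ classes of diameter at most $Cs$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. The same formulas define $P$ on continuous paths starting at $0$, and the resulting path stays in the closed Weyl chamber \cite[Section 2]{BBO05}. Apply this to the linear interpolation of $\pi$. At each of the $N$ steps, restricting the minimum to integer times changes it by at most $C$.

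$(2)$. Number the simple roots so that $\la\lambda,1\ra\leq\dots\leq\la\lambda,r\ra$. Let $N_k$ be the number of positive roots in the span of $\alpha_1,\dots,\alpha_k$. Choose the word so that, for each $k$, its leftmost $N_k$ letters form a reduced word for the longest element of $\la s_1,\dots,s_k\ra$.

Put $\pi^j=P_{i_j}\cdots P_{i_1}\pi$ and $\ell_j=-\min_t\la\pi^{j-1}_t,i_j\ra\in\N$. Then $\pi^j_m=\pi^{j-1}_m+\ell_j\alpha_{i_j}$, so
$$\ell_j\leq\la\pi^j_m,i_j\ra\leq\la\lambda,i_j\ra+Cs+C\sum_{j'>j}\ell_{j'}.$$
By downward induction, $\ell_j\leq C(s+\la\lambda,k\ra)$ for $j>N-N_k$. The number of possible tuples $(\ell_j)$ is thus at most $Cs^N\prod_k(1+\la\lambda,k\ra)^{N_k-N_{k-1}}$. This is at most $Cs^N\dim V_\lambda$ by Weyl's dimension formula.

We take as classes the sets of paths with the same tuple. Fix $j$, and put $i=i_j$ and $g_t=-\min_{\tau\leq t}\la\pi^{j-1}_\tau,i\ra$, so that $\pi_t^{j-1}=\pi_t^j-g_t\alpha_i$. For $\tau\geq t$ we have $\la\pi^j_\tau,i\ra\geq g_\tau\geq g_t$. If $g_t<\ell_j$, then at the first time $\tau$ with $g_\tau>g_t$ we have $\la\pi^j_\tau,i\ra=g_\tau\leq g_t+C$. So $g_t$ is within $C$ of $\min(\ell_j,\min_{\tau\geq t}\la\pi^j_\tau,i\ra)$. Hence, for $\pi$ and $\tilde\pi$ in the same class,
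$$\Vert\pi^{j-1}-\tilde\pi^{j-1}\Vert_\infty\leq C\Vert\pi^j-\tilde\pi^j\Vert_\infty+C.$$
Since $\Vert\pi^N-\tilde\pi^N\Vert_\infty\leq2s$, we obtain $\Vert\pi-\tilde\pi\Vert_\infty\leq Cs$.
\end{proof}

We need a way to compare observables which do not commute. Let $n\geq1$ be a parameter, and consider observables with values in $\Lambda$ or $\Z$ of norm at most $Cn$. For a contraction $T$, an observable $Y$ on its source and an observable $X$ on its target, we write $X\approx_TY$ if
$$\Vert\one[X=x]\,T\,\one[Y=y]\Vert\leq Cn^Ce^{-c|x-y|}\qquad\text{for all }x,y.$$
We omit $T$ when it is the identity. The next lemma changes the constants, and we will apply it only a bounded number of times in succession.

\begin{lemma}\label{LemCalculus}
The relation $\approx$ has the following properties.
\begin{enumerate}
\item If $X\approx_TY$ and $Y\approx_{T'}Y'$, then $X\approx_{TT'}Y'$.
\item Let $(X_t)$ and $(Y_t)$ be two families of at most $Cn$ observables, each of them commuting, with $X_t\approx_TY_t$ uniformly in $t$. Then $\varphi(X_t,X_{t'})\approx_T\varphi(Y_t,Y_{t'})$ for any fixed additive map $\varphi$. If the values are integers, then $\min_tX_t\approx_T\min_tY_t$.
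\end{enumerate}
In particular, for sequences starting at $0$, the hypothesis of $(2)$ implies $(P_iX)_t\approx_T(P_iY)_t$.
\end{lemma}

\begin{proof}
$(1)$. Insert $1=\sum_y\one[Y=y]$, a sum of at most $Cn^C$ terms.

$(2)$. We have
$$\Vert\one[X_t=x,X_{t'}=x']\,T\,\one[Y_t=y,Y_{t'}=y']\Vert\leq Cn^Ce^{-c\max(|x-y|,|x'-y'|)},$$
and the first assertion follows by summing. For the second, let $x<y$. The projection $\one[\min X_t=x]$ is a sum over $t$ of subprojections of $\one[X_t=x]$, while $\one[\min Y_t=y]\leq\one[Y_t\geq y]$ for every $t$. Summing over $t$ gives the estimate. The case $x>y$ is symmetric.
\end{proof}

\begin{theorem}\label{ThmPitman}
The following relations hold uniformly in $m\geq1$ and $0\leq t\leq m$.
\begin{enumerate}
\item On $S^{\ot m}$, with $n=m$, we have $\ty_t\approx(P\wt)_t$.
\item On $\Mor(V_\lambda,V_\mu\ot S^{\ot m})$, with $n=m+|\mu|$, we have $\ty_t\approx(P(\pi-\mu))_t$. Consequently, if $X$ and $Y$ denote the sequences $\ty$ and $P(\pi-\mu)$ in either order, then for every sequence $\nu$ and every $s\geq1$,
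\begin{equation}\label{EqTube}
\big\Vert\one[\Vert X-\nu\Vert_\infty>2s]\;\one[\Vert Y-\nu\Vert_\infty\leq s]\big\Vert\leq Cn^Ce^{-cs}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$. Fix $i$. In an irreducible $\cU_i$-module of highest weight $l\in\N$, let $\varepsilon$ take the value $k$ on the vectors of weight $l-2k$. Up to a constant factor, this is the depth for $\cU_i$. Let $\varepsilon_t$ be this observable on the first $t$ factors of $S^{\ot m}$. It commutes with $\wt_t$, and $\varepsilon_t\geq-\la\wt_t,i\ra$. Put $g_t=-\min_{\tau\leq t}\la\wt_\tau,i\ra$.

We first show that $\varepsilon_t\approx g_t$. The projection $\one[g_t=y]$ is a sum over $\tau\leq t$ of subprojections of $\one[\la\wt_\tau,i\ra=-y]\leq\one[\varepsilon_\tau\geq y]$. For $x<y$, Lemma \ref{LemDepth} for $\cU_i$ thus gives the required bound on $\one[\varepsilon_t=x]\one[g_t=y]$. For $x>y$, apply Lemma \ref{LemHigh} to $\cU_i$ and the first $t$ factors, with $\mu=x-1$ and $s=x-1-y$. Indeed, for $\mathfrak{sl}_2$ the inclusion $V_{\mu+\gamma}\subset V_\mu\ot V_l$ forces $(l-\gamma)/2\leq\mu$, so $\one[\varepsilon_t=x]\leq Z$ on the vectors of weight $\gamma$.

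Put $\varpi_t=\wt_t+\varepsilon_t\alpha_i$. By Lemma \ref{LemCalculus}, $\varpi_t\approx(P_i\wt)_t$. The observables $\varpi_t$ and $\ty_t$ commute with the action of $\cU_i$ on $S^{\ot t}$, and therefore with its action on $S^{\ot m}$. For $0\leq k\leq Cm$, let $T_{i,k}$ be the partial isometry in the polar decomposition of $E_i^k\one[\varepsilon_m=k]$. It belongs to the image of $\cU_i$, so it commutes with $\varpi_t$ and $\ty_t$. Moreover $\sum_kT_{i,k}^*T_{i,k}=1$, and $\varepsilon_m=0$ on the range of $T_{i,k}$. Hence
$$\one[\wt_t=x]\,T_{i,k}\,\one[\varpi_t=y]=\one[\wt_t=x,\ \varepsilon_t\alpha_i=y-x]\,\one[\varepsilon_m=0]\,T_{i,k},$$
and Lemma \ref{LemDepth} for $\cU_i$ gives $\wt_t\approx_{T_{i,k}}\varpi_t$. So $\wt_t\approx_{T_{i,k}}(P_i\wt)_t$.

Now let $T$ be any of the products $T_{i_N,k_N}\cdots T_{i_1,k_1}$. By Lemma \ref{LemCalculus},
\begin{equation}\label{EqWt}
\wt_t\approx_T(P\wt)_t .
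\end{equation}
Put $b=\min_{t,i}\la\wt_t,i\ra$. From \eqref{EqWt} and Lemmas \ref{LemPitman}(1) and \ref{LemCalculus}(2) we get $\Vert\one[b<-s]T\Vert\leq Cm^Ce^{-cs}$ for $s\geq1$. Choose $\mu\in\Lambda_+$ with $\la\mu,i\ra\geq2s$ for all $i$ and $|\mu|\leq Cs$. If $V_{\mu+\gamma}\subset V_\mu\ot V_\nu$, then $V_\nu\subset V_{\bar\mu}\ot V_{\mu+\gamma}$, so $|\nu-\gamma|\leq2|\mu|$. Lemma \ref{LemHigh}, applied on the range of $\one[b\geq-s]$, therefore yields
$$\Vert\one[\,|\ty_t-\wt_t|>Cs\,]\,T\Vert\leq Cm^Ce^{-cs}\qquad\text{for all }s\geq1.$$
As $\ty_t$ and $\wt_t$ commute, this and \eqref{EqWt} give $\ty_t\approx_T(P\wt)_t$. Finally, $\one[\ty_t=x]=\sum_TT^*\one[\ty_t=x]T$, and this sum has at most $Cm^N$ terms. This proves $(1)$.

$(2)$. Consider the isometry $J:W\mapsto We_\lambda$ into $V_\mu\ot S^{\ot m}$. Its range has depth zero. Let $W$ be a unit vector on which $\pi_t=y$. By Lemma \ref{LemDepth}, up to an error $Cn^Cq^s$ in $JW$, the weight of $V_\mu\ot S^{\ot t}$ is within $Cs$ of $y$ and the weight of $V_\mu$ is within $Cs$ of $\mu$. These two weights commute and their difference is $\wt_t$. Hence $\wt_t\approx_J\pi_t-\mu$. By $(1)$ and Lemma \ref{LemCalculus}, $\ty_t\approx_J(P(\pi-\mu))_t$. We may drop $J$, since it is isometric and intertwines $\ty_t$. To obtain \eqref{EqTube}, sum over $t$ and over the values of $X_t$ and $Y_t$.
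\end{proof}

\section{Rapid decay}

\subsection{Generalities}

Let $\GG$ be a compact quantum group with Haar state $h$. For $x\in{\rm Pol}(\GG)$ we write $\Vert x\Vert$ for the norm in the reduced C*-algebra and $\Vert x\Vert_2=h(x^*x)^{1/2}$. Following \cite{Ve07}, $\widehat\GG$ has property $(RD)$ if there are a length function $\ell$ on ${\rm Irr}(\GG)$ and a polynomial $Q$ such that $\Vert x\Vert\leq Q(k)\Vert x\Vert_2$ whenever $x$ is a linear combination of coefficients of irreducible representations with $k\leq\ell<k+1$. We will use the length function $|\lambda|$ on $\Lambda_+$.

Until Section \ref{SecEnd}, $\GG$ is of Kac type and is monoidally equivalent to $G_q$, in the unitary sense of \cite{BDV06}. To each module $U$ corresponds a unitary representation $u^U$ of $\GG$ on a Hilbert space $H_U$. We identify $H_{U\ot U'}$ with $H_U\ot H_{U'}$, and we use the same letter for a module map and the corresponding intertwiner. The space $H_\lambda=H_{V_\lambda}$ has dimension $d_\lambda$.

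For $a\in\cB(H_U)$, put $\cF(a)=(\Tr\ot\id)(u^U(a\ot1))$. This is the Fourier transform without its usual normalizing factor. Let $a_\nu=\sum_TT^*aT\in\cB(H_\nu)$, where $T$ runs through an orthonormal basis of $\Mor(V_\nu,U)$. Then
\begin{equation}\label{EqFourier}
\cF(a)\cF(b)=\cF(a\ot b),\qquad\cF(a)=\sum_\nu\cF(a_\nu),\qquad\Vert\cF(a)\Vert_2^2=\sum_\nu d_\nu^{-1}\Tr(a_\nu^*a_\nu).
\end{equation}
We identify $\cB(H_\nu)$ with $L^2_\nu=\cF(\cB(H_\nu))$, and we denote by $p_\nu$ the projection of $L^2(\GG)$ onto $L^2_\nu$. Let $R(x)$ be the operator of right multiplication by $x$ on $L^2(\GG)$. As $h$ is a trace, $R(x)^*=R(x^*)$ and $\Vert R(x)\Vert=\Vert x\Vert$. If $x=\cF(a)$ with $a\in\cB(H_S^{\ot m})$, then
\begin{equation}\label{EqBlocks}
\Vert x\Vert\leq\sum_{|\gamma|\leq Cm}\ \sup_\mu\Vert p_{\mu+\gamma}R(x)p_\mu\Vert .
\end{equation}

Let $L^2_+\subset L^2(\GG)$ be the cone of vectors whose components in the $\cB(H_\nu)$ are all positive operators. It contains $\cF(a)$ for every $a\geq0$. If an operator $\Phi$ preserves $L^2_+$, then $\Vert\Phi\Vert$ is the supremum of $\la\Phi\xi,\eta\ra$ over unit vectors $\xi,\eta\in L^2_+$. Indeed, $\Phi$ preserves the real subspace of vectors with self-adjoint components, and on this subspace $|\la\Phi\xi,\eta\ra|\leq\la\Phi|\xi|,|\eta|\ra$. In particular, $\Vert\Phi\Vert\leq\Vert\Phi+\Psi\Vert$ when $\Phi$ and $\Psi$ both preserve $L^2_+$.

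Every $a\in\cB(H_\nu)$ is a combination, with coefficients $\pm1,\pm i$, of four positive operators with no larger Hilbert--Schmidt norm. It is therefore enough to prove our inequalities for positive $a$.

\subsection{Technicalities}

Let $a\in\cB(H_U)$ and let $\Pi$ be an operator on the Hilbert space $\Mor(V_\lambda,V_\mu\ot U)$. Define
$$\Phi_\Pi(a):L^2_\mu\to L^2_\lambda,\qquad\Phi_\Pi(a)\xi=\sum_WW^*(\xi\ot a)(\Pi W),$$
where $W$ runs through an orthonormal basis. If $\Pi=LL^*$, then $\Phi_\Pi(a)\xi=\sum_W(LW)^*(\xi\ot a)(LW)$, the sum being over an orthonormal basis of the source of $L$. So $\Phi_\Pi(a)$ preserves $L^2_+$ when $a$ and $\Pi$ are positive. By \eqref{EqFourier}, for a projection $Z\in\Mor(U,U)$,
\begin{equation}\label{EqZ}
\Phi_Z(a)=p_\lambda R(\cF(ZaZ))p_\mu .
\end{equation}
For a bundle $\cP$, we write $\Phi_\cP(a)$ when $\Pi$ is the projection onto $\Mor(\cP)$.

\begin{lemma}\label{LemPhi}
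Let $a\in\cB(H_S^{\ot m})$ be positive and put $x=\cF(a)$.
\begin{enumerate}
\item If $\Pi,\Pi'\geq0$, $\varepsilon\geq0$ and $\Pi\leq2\Pi'+2\varepsilon^2$, then $\Vert\Phi_\Pi(a)\Vert\leq2\Vert\Phi_{\Pi'}(a)\Vert+2\varepsilon^2\Vert x\Vert$. The hypothesis holds if $\Pi$ and $\Pi'$ are projections with $\Vert(1-\Pi')\Pi\Vert\leq\varepsilon$.
\item We have $\Phi_{\cP\cP'}(a\ot b)=\Phi_{\cP'}(b)\Phi_\cP(a)$ whenever this makes sense. There is a positive $\bar a\in\cB(H_S^{\ot m})$ such that $\cF(\bar a)=x^*$ and $\Phi_{\bar\cP}(\bar a)=\Phi_\cP(a)^*$ for all bundles $\cP$ of length $m$. In particular, with $A=(a\ot\bar a)^{\ot N}$ and $\cQ=(\cP\bar\cP)^N$,
$$\cF(A)=(xx^*)^N\qquad\text{and}\qquad\Vert\Phi_\cQ(A)\Vert=\Vert\Phi_\cP(a)\Vert^{2N}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. The operators $\Phi_\Pi(a)$ and $2\Phi_{\Pi'}(a)+2\varepsilon^2\Phi_1(a)-\Phi_\Pi(a)$ preserve $L^2_+$, and $\Vert\Phi_1(a)\Vert\leq\Vert x\Vert$ by \eqref{EqZ}. For the last assertion, square the inequality $\Vert\Pi W\Vert\leq\Vert\Pi'W\Vert+\varepsilon\Vert W\Vert$.

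$(2)$. For a single path and an elementary tensor, \eqref{EqZ} gives
$$\Phi_{\{\pi\}}(a_1\ot\dots\ot a_m)=p_{\pi_m}R(\cF(a_m))p_{\pi_{m-1}}\cdots p_{\pi_1}R(\cF(a_1))p_{\pi_0}.$$
The product formula follows by linearity. Since $\GG$ is of Kac type and $S$ is self-conjugate, there is an antiunitary $j$ on $H_S$ with $\cF(b)^*=\cF(jbj^{-1})$ for $b\in\cB(H_S)$. Let $\bar a$ be the conjugate of $a$ by the antiunitary $\xi_1\ot\dots\ot\xi_m\mapsto j\xi_m\ot\dots\ot j\xi_1$. Both identities for $\bar a$ hold on elementary tensors, and hence in general. It follows that $\Phi_\cQ(A)=(\Phi_\cP(a)^*\Phi_\cP(a))^N$.
\end{proof}

Let $\cP$ be a bundle of length $m$ and let $s\geq s_0$. Let $b_i$ be the minimum of $\la\pi_t,i\ra$ over $\pi\in\cP$ and $t$. Put $k_i=\max(0,\lfloor(b_i-s)/f\rfloor)$. We call $\cP^\flat=\cP-\sum_ik_if\omega_i$ the \emph{$s$-reduction} of $\cP$. It is a bundle whose minima are all less than $s+f$. In particular, its endpoints have norm at most $C(m+s)$.

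\begin{lemma}\label{LemReduce}
For every positive $a\in\cB(H_S^{\ot m})$ we have $\Vert\Phi_\cP(a)\Vert\leq C\Vert\Phi_{\cP^\flat}(a)\Vert+Cm^2e^{-cs}\Vert\cF(a)\Vert$.
\end{lemma}

\begin{proof}
We go from $\cP^\flat$ to $\cP$ by $k_i$ translations by $f\omega_i$, for each $i$. The $k$-th translation by $f\omega_i$ is applied to paths with $\la\pi_t,i\ra\geq s+k-1$. Let $L$ be the product of the corresponding contractions $L_i$, restricted to $\Mor(\cP^\flat)$. Let $\Theta:\Mor(\cP^\flat)\to\Mor(\cP)$ be the product of the unitaries of Proposition \ref{PropTranslate}. The errors form geometric series, so $\varepsilon=\Vert L-\Theta\Vert\leq Cme^{-cs}$. As $\Theta\Theta^*\leq2LL^*+2\varepsilon^2$, Lemma \ref{LemPhi}(1) reduces the proof to the inequality $\Vert\Phi_{LL^*}(a)\Vert\leq C\Vert\Phi_{\cP^\flat}(a)\Vert$.

Let $(W_j)$ be a finite family in $\Mor(V_\lambda,V_\mu\ot S^{\ot m})$, and put $\Psi(\xi)=\sum_jW_j^*(\xi\ot a)W_j$. Then
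$$\sum_j(L_iW_j)^*(\xi\ot a)(L_iW_j)=\iota_\lambda^*\,(\id\ot\Psi)(\iota_\mu\xi\iota_\mu^*)\,\iota_\lambda .$$
So applying $L_i$ to the family does not increase the norm of $\Psi$ as a map between Hilbert--Schmidt spaces. The norm from $L^2_\mu$ to $L^2_\lambda$ is $(d_\mu/d_\lambda)^{1/2}$ times this norm. By (Q2), these factors for $\cP$ and for $\cP^\flat$ have a bounded ratio.
\end{proof}

The last lemma of this subsection is the Hilbert--Schmidt estimate near a Cartan product.

\begin{lemma}\label{LemHS}
Let $\mu\in\Lambda_+$ and $s\geq1$. If $y\in\bigoplus_{|\nu-\mu-\bar\mu|\leq s}L^2_\nu$, then $\Vert p_\mu R(y)p_\mu\Vert\leq Ce^{Cs}\Vert y\Vert_2$.
\end{lemma}

\begin{proof}
There are at most $Cs^r$ weights $\nu$ in the sum, so we may assume that $y=\cF(b)$ with $b\in\cB(H_\nu)$. Let $W\in\Mor(V_\mu,V_\mu\ot V_\nu)$ be an isometry. Take an orthonormal basis $(\zeta_k)$ of $H_\mu$ and write $W\zeta_l=\sum_k\zeta_k\ot w_{kl}$. As $\GG$ is of Kac type, $(\Tr\ot\id)(WW^*)$ is an intertwiner, so $\sum_{k,l}w_{kl}w_{kl}^*=(d_\mu/d_\nu)1$. In the basis of matrix units, the map $\xi\mapsto W^*(\xi\ot b)W$ has entries $\la bw_{kl},w_{k'l'}\ra$. Its norm on $L^2_\mu$ is thus at most
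$$\Big(\sum|\la bw_{kl},w_{k'l'}\ra|^2\Big)^{1/2}=\frac{d_\mu}{d_\nu}\Tr(b^*b)^{1/2}=\frac{d_\mu}{\sqrt{d_\nu}}\Vert y\Vert_2\leq Cq^{-(\mu+\bar\mu-\nu,\rho)}\Vert y\Vert_2\leq Ce^{Cs}\Vert y\Vert_2 .$$
It remains to sum over an orthonormal basis of morphisms $W$. Their number is the multiplicity of $V_\nu$ in $V_{\bar\mu}\ot V_\mu$. By (Q1), it is at most the multiplicity of the weight $\nu-\bar\mu$ in $V_\mu$. This weight space is spanned by monomials of length at most $Cs$ in the $F_i$ applied to $e_\mu$, so its dimension is at most $e^{Cs}$.
\end{proof}

\subsection{A polynomial bound}

\begin{theorem}\label{ThmRD}
Let $a\in\cB(H_S^{\ot m})$ be positive and put $x=\cF(a)$. Then $\Vert x\Vert\leq Cm^C\Vert x\Vert_2$. Hence the same inequality holds for all $x\in\bigoplus_{|\lambda|\leq m}L^2_\lambda$.
\end{theorem}

\begin{proof}
Put $s=K\log m$, where $K$ is a large constant chosen below. Since $\Vert x\Vert\leq\Tr a\leq e^{Cm}\Vert x\Vert_2$, we may assume that $m$ is large enough to have $s_0\leq s\leq m$. The constants in the next three displays then do not depend on $K$.

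By \eqref{EqBlocks}, there are $\mu'$ and $\lambda'$ with $\Vert p_{\lambda'}R(x)p_{\mu'}\Vert\geq cm^{-r}\Vert x\Vert$. Partition the dominant paths from $\mu'$ to $\lambda'$ according to the value of $(\min_t\la\pi_t,i\ra)_{1\leq i\leq r}$. There are at most $Cm^r$ classes, so one of them, $\cP$, satisfies $\Vert\Phi_\cP(a)\Vert\geq cm^{-2r}\Vert x\Vert$. By Lemma \ref{LemReduce}, for $K$ large,
\begin{equation}\label{EqLower}
\Vert\Phi_{\cP^\flat}(a)\Vert\geq cm^{-2r}\Vert x\Vert .
\end{equation}
The starting point $\mu$ of $\cP^\flat$ has norm at most $Cm$, and every $\pi\in\cP^\flat$ satisfies $\min_t\la\pi_t,i\ra<s+f$ for every $i$.

Let $A$ and $\cQ$ be associated with $a$ and $\cP^\flat$ as in Lemma \ref{LemPhi}(2). A path of $\cQ$ consists of $2N$ pieces, and each piece comes close to every wall. So Theorem \ref{ThmWalls} applies to $\cQ$, with $s+f$ in place of $s$. Put $Z=\one[|\ty_{2Nm}-\mu-\bar\mu|\leq Cs]$ and $y=\cF(ZAZ)$. By Lemma \ref{LemPhi} and \eqref{EqZ},
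$$\Vert\Phi_{\cP^\flat}(a)\Vert^{2N}=\Vert\Phi_\cQ(A)\Vert\leq2\Vert p_\mu R(y)p_\mu\Vert+Cm^Ce^{-cs}\Vert x\Vert^{2N}.$$
The vector $y$ is a sum of some of the components $p_\nu((xx^*)^N)$, so $\Vert y\Vert_2\leq\Vert x\Vert^{2N-1}\Vert x\Vert_2$. With \eqref{EqLower} and Lemma \ref{LemHS} we obtain
$$cm^{-4Nr}\Vert x\Vert^{2N}\leq Cm^{CK}\Vert x\Vert^{2N-1}\Vert x\Vert_2+Cm^{C-cK}\Vert x\Vert^{2N}.$$
For $K$ large, the last term is at most half of the left hand side. We conclude by dividing by $\Vert x\Vert^{2N-1}$.
\end{proof}

\subsection{The optimal exponent}

We first use Theorem \ref{ThmRD} to make the constant in Lemma \ref{LemHS} polynomial.

\begin{lemma}\label{LemHS2}
There is a constant $K_0$ such that, if $s\geq K_0\log(2+|\mu|)$ and $y\in\bigoplus_{|\nu-\mu-\bar\mu|\leq s}L^2_\nu$, then $\Vert p_\mu R(y)p_\mu\Vert\leq Cs^C\Vert y\Vert_2$.
\end{lemma}

\begin{proof}
For unit vectors $\xi,\eta\in L^2_\mu$ we have $\la\xi y,\eta\ra=\la y,\xi^*\eta\ra$, and $\xi^*$ is a unit vector of $L^2_{\bar\mu}$. It is thus enough to show that $\Vert p_\nu R(\eta)p_{\bar\mu}\Vert\leq Cs^C$ when $\nu=\bar\mu+\mu-\beta$ with $|\beta|\leq s$. We may assume that $\eta\in L^2_+$ and that this block is non-zero.

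Write $\mu=\gamma_1+\dots+\gamma_l$ with $\gamma_t\in\Lambda_0$ and $1\leq l\leq1+|\mu|$. Then $\eta=\cF(b)$ for a positive $b\in\cB(H_{\gamma_1}\ot\dots\ot H_{\gamma_l})\subset\cB(H_S^{\ot l})$. So $p_\nu R(\eta)p_{\bar\mu}=\Phi_\cP(b)$, where $\cP$ consists of the paths from $\bar\mu$ to $\nu$ with $V_{\pi_t}\subset V_{\pi_{t-1}}\ot V_{\gamma_t}$ for all $t$. These paths satisfy $\pi_t\leq\pi_{t-1}+\gamma_t$, and hence
$$0\leq\bar\mu+\gamma_1+\dots+\gamma_t-\pi_t\leq\beta .$$
Therefore $\la\pi_t,i\ra\geq\la\bar\mu,i\ra-Cs$ for all $t$ and $i$. It follows that the $s$-reduction $\cP^\flat$ starts at a weight $\mu'$ with $|\mu'|\leq Cs$. For $\zeta\in L^2_{\mu'}$, Theorem \ref{ThmRD} gives $\Vert\zeta\eta\Vert_2\leq\Vert\zeta\Vert\leq Cs^C\Vert\zeta\Vert_2$. So $\Vert\Phi_{\cP^\flat}(b)\Vert\leq\Vert R(\eta)p_{\mu'}\Vert\leq Cs^C$. We conclude with Lemma \ref{LemReduce}. Its error term $Cl^2e^{-cs}\Vert\eta\Vert$ is at most $1$ for $K_0$ large, again by Theorem \ref{ThmRD}.
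\end{proof}

Next we show that a thin bundle contributes only a power of its diameter.

\begin{proposition}\label{PropThin}
There is a constant $K_1$ with the following property. Let $m\geq2$ and $s\geq K_1\log m$. For every bundle $\cP$ of length $m$ and diameter at most $s$, and every positive $a\in\cB(H_S^{\ot m})$,
$$\Vert\Phi_\cP(a)\Vert\leq s^C\Vert\cF(a)\Vert_2 .$$
\end{proposition}

\begin{proof}
Fix $m$. Let $M(s)\geq1$ be the smallest number such that $\Vert\Phi_\cP(a)\Vert\leq M(s)\Vert\cF(a)\Vert_2$ for all such $\cP$ and $a$. By Theorem \ref{ThmRD}, $M(s)\leq m^C$ for all $s$.

\medskip
\noindent\textbf{Claim.} \emph{If $K_1$ is large enough, there is a constant $C_0\geq2$ such that $M(s)^{2N}\leq s^{C_0}M(C_0s)^{2N-1}$ whenever $K_1\log m\leq s\leq m$.}
\medskip

\noindent\emph{Proof of the Claim.} Let $\cP$ and $a$ be as in the statement, with $x=\cF(a)$ and $\Vert x\Vert_2=1$. Then $\Vert x\Vert\leq m^C$. For $K_1$ large, the error terms below, which are of the form $Cm^Ce^{-cs}$, are thus at most $1$. In particular $\Vert\Phi_\cP(a)\Vert\leq C\Vert\Phi_{\cP^\flat}(a)\Vert+1$, where $\cP^\flat$ is the $s$-reduction. Its starting point $\mu$ has norm at most $Cm$. Since its diameter is at most $s$, every $\pi\in\cP^\flat$ satisfies $\min_t\la\pi_t,i\ra\leq Cs$ for every $i$.

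Let $A$ and $\cQ$ be associated with $a$ and $\cP^\flat$ as in Lemma \ref{LemPhi}(2). The diameter of $\cQ$ is at most $s$ and $P$ is Lipschitz. So there is a sequence $\nu$ with $\Vert P(\pi-\mu)-\nu\Vert_\infty\leq Cs$ for all $\pi\in\cQ$. With a large enough constant $C$, put
$$Z=\one\big[\,\Vert\ty-\nu\Vert_\infty\leq Cs\ \text{ and }\ |\ty_{2Nm}-\mu-\bar\mu|\leq Cs\,\big]\qquad\text{and}\qquad y=\cF(ZAZ).$$
By \eqref{EqTube} and Theorem \ref{ThmWalls}, the norm of $1-Z$ on $\Mor(\cQ)$ is at most $Cm^Ce^{-cs}$. Hence, by Lemma \ref{LemPhi}, \eqref{EqZ} and Lemma \ref{LemHS2},
\begin{equation}\label{EqThin}
\Vert\Phi_{\cP^\flat}(a)\Vert^{2N}\leq2\Vert p_\mu R(y)p_\mu\Vert+1\leq Cs^C\Vert y\Vert_2+1 .
\end{equation}

To estimate $y=R(y)1$, we use \eqref{EqZ} again, now with starting point $0$, where $\ty_t=\pi_t$. It shows that $y$ is a sum of vectors $\Phi_{\{\pi\}}(A)1\in L^2_+$, over some of the dominant paths $\pi$ from $0$ with $\Vert\pi-\nu\Vert_\infty\leq Cs$. Including all these paths can only increase the norm. Group them according to $(\pi_m,\pi_{2m},\dots,\pi_{2Nm})$. There are at most $Cs^{2Nr}$ groups. Each is a concatenation $\cP_1\cdots\cP_{2N}$ of bundles of length $m$ and diameter at most $Cs$, and it contributes
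$$\Phi_{\cP_{2N}}(\bar a)\,\Phi_{\cP_{2N-1}}(a)\cdots\Phi_{\cP_2}(\bar a)\,\Phi_{\cP_1}(a)1 .$$
Both $\Phi_{\cP_1}(a)1$ and $x-\Phi_{\cP_1}(a)1$ lie in $L^2_+$, so $\Vert\Phi_{\cP_1}(a)1\Vert_2\leq\Vert x\Vert_2=1$. Each of the other $2N-1$ operators has norm at most $M(Cs)$. Thus $\Vert y\Vert_2\leq Cs^{2Nr}M(Cs)^{2N-1}$, and the Claim follows from \eqref{EqThin}.

\medskip
Choose a constant $C_1\geq2C_0$ with $M(s)\leq m^{C_1}$ for all $s$. Then $M(s)\leq s^{C_1}$ for $s\geq m$. Increase $K_1$ so that $K_1\log2\geq C_0^{4N}$. If $K_1\log m\leq s\leq m$ and $M(C_0s)\leq(C_0s)^{C_1}$, the Claim gives
$$M(s)^{2N}\leq s^{C_1/2}\,C_0^{2NC_1}\,s^{(2N-1)C_1}\leq s^{2NC_1}.$$
By downward induction, $M(s)\leq s^{C_1}$ for all $s\geq K_1\log m$.
\end{proof}

\begin{theorem}\label{ThmSharp}
For all $\lambda\in\Lambda_+$ and $x\in L^2_\lambda$, we have $\Vert x\Vert\leq C\dim V_\lambda\,(\log(3+|\lambda|))^C\Vert x\Vert_2$.
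\end{theorem}

\begin{proof}
We may assume that $x\in L^2_+$. Put $m=\lceil|\lambda|\rceil$ and $s=K\log m$, with $K\geq K_1$ a large constant. As before, we may assume that $m$ is large enough to have $s_0\leq s\leq m$. Since $V_\lambda\subset S^{\ot m}$, there is a dominant path $\nu$ from $0$ to $\lambda$ with $\Mor(\nu)\neq0$. So $x=\cF(a)$ for a positive $a\in\cB(H_S^{\ot m})$ with $a=ZaZ$, where $Z=\one[\ty_t=\nu_t\text{ for all }t]$.

Choose the reduced word and the partition of $\{\pi:\pi_0=0,\ \Vert P\pi-\nu\Vert_\infty\leq2s\}$ given by Lemma \ref{LemPitman}(2). There are only finitely many reduced words, so the constants do not depend on this choice. Let $n_\gamma$ be the number of classes containing a path which ends at $\gamma$. The paths of one class have at most $Cs^r$ endpoints, so $\sum_\gamma n_\gamma\leq Cs^{N+r}\dim V_\lambda$.

Fix $\gamma$ and $\mu'$, and apply Lemma \ref{LemReduce} to the bundle of all dominant paths from $\mu'$ to $\mu'+\gamma$. We find $\mu$ with $|\mu|\leq Cm$ and
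$$\Vert p_{\mu'+\gamma}R(x)p_{\mu'}\Vert\leq C\Vert p_{\mu+\gamma}R(x)p_\mu\Vert+Cm^2e^{-cs}\Vert x\Vert .$$
By \eqref{EqZ}, $p_{\mu+\gamma}R(x)p_\mu=\Phi_Z(a)$. Let $\Pi=\one[\Vert P(\pi-\mu)-\nu\Vert_\infty\leq2s]$. By \eqref{EqTube}, $\Vert(1-\Pi)Z\Vert\leq Cm^Ce^{-cs}$. Moreover, the range of $\Pi$ is the sum of the spaces $\Mor(\cP)$ for at most $n_\gamma$ disjoint bundles $\cP$ of diameter at most $Cs$. By Lemma \ref{LemPhi}(1) and Proposition \ref{PropThin},
$$\Vert p_{\mu+\gamma}R(x)p_\mu\Vert\leq Cn_\gamma s^C\Vert x\Vert_2+Cm^Ce^{-cs}\Vert x\Vert .$$
Summing over $\gamma$ in \eqref{EqBlocks} gives $\Vert x\Vert\leq Cs^C\dim V_\lambda\Vert x\Vert_2+Cm^{C-cK}\Vert x\Vert$. For $K$ large, the last term is at most $\Vert x\Vert/2$.
\end{proof}

\subsection{Proofs of Theorems A and B}\label{SecEnd}

\begin{proof}[Proof of Theorem A]
The implication $(1)\Rightarrow(2)$ is Vergnioux's theorem that property $(RD)$ forces unimodularity \cite[Section 3.2]{Ve07}. The implication $(2)\Rightarrow(3)$ is Theorem \ref{ThmSharp}. Assume $(3)$, and put $B_n=\sum_{|\lambda|\leq n}(\dim V_\lambda)^2$. By Weyl's dimension formula, $B_n$ is of order $n^{r+2N}=n^{\dim G}$. For $x\in\bigoplus_{|\lambda|\leq n}L^2_\lambda$, the Cauchy--Schwarz inequality gives
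\begin{equation}\label{EqBall}
\Vert x\Vert\leq C\,B_n^{1/2}\,(\log(3+n))^C\,\Vert x\Vert_2 ,
\end{equation}
which proves $(1)$.
\end{proof}

Let us check the optimality stated in the introduction. The span of the characters is a $*$-algebra which, together with the restriction of $h$, depends only on the fusion rules. The reduced norm is determined by the moments of $h$. So a linear combination of characters has the same norms $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_2$ for $\GG$ as for $G$. In particular, $\Vert\chi_\lambda\Vert=\dim V_\lambda$ and $\Vert\chi_\lambda\Vert_2=1$. Likewise $x=\sum_{|\lambda|\leq n}(\dim V_\lambda)\chi_\lambda$ satisfies $\Vert x\Vert=B_n^{1/2}\Vert x\Vert_2$. With \eqref{EqBall}, the best constant on the ball of radius $n$ is $n^{\frac12\dim G+o(1)}$.

\begin{proof}[Proof of Theorem B]
$(1)$. This quantum group is a quantum permutation group, so it is of Kac type. It is unitarily monoidally equivalent to $SO_q(5)$ for some $0<q<1$. This goes back to Kuperberg \cite{Ku97}; see \cite[Section 3]{SY25}, and the introduction of \cite{RV24} for property (T). Theorem A applies, with $\dim SO(5)=10$.

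$(2)$. Let $\GG$ be of Kac type with the fusion rules of $SU(d)$. We use the theorem of Kazhdan and Wenzl \cite{KW93}, in the unitary form due to Jordans \cite{Jor14}. It says that ${\rm Rep}(\GG)$ is unitarily monoidally equivalent to ${\rm Rep}(SU_q(d))$, for some $0<q\leq1$, with the associativity morphisms twisted by a normalized $3$-cocycle on the grading group $\Z/d\Z$.

If $q=1$, the irreducible representations of $\GG$ have their classical dimensions. Then $\widehat\GG$ has polynomial growth, and hence $(RD)$ by \cite{Ve07}. Suppose that $q<1$. The twist is trivial in degree $0$. So the coefficients of the representations of degree $0$ span ${\rm Pol}(\GG_0)$, for a compact quantum group $\GG_0$ of Kac type which is monoidally equivalent to the $q$-deformation of $PSU(d)$. The inclusion ${\rm Pol}(\GG_0)\subset{\rm Pol}(\GG)$ preserves the Haar state, and hence both norms. Let $x$ be in the span of the coefficients of the irreducible representation $\lambda$ of $\GG$. Then $x^*x$ belongs to ${\rm Pol}(\GG_0)$ and is supported in the ball of radius $2|\lambda|$. By Theorem \ref{ThmRD},
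$$\Vert x\Vert^2=\Vert x^*x\Vert\leq C(1+|\lambda|)^C\Vert x^*x\Vert_2\leq C(1+|\lambda|)^C\Vert x\Vert\,\Vert x\Vert_2 .$$
A ball contains polynomially many weights $\lambda$, so $\widehat\GG$ has property $(RD)$.
\end{proof}

\end{document}
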